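# Three-ordering criterion for the encoding complexity of multicast networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multicast network a source sends $h$ packets to $k$ receivers, and some nodes may have to combine packets instead of copying them. Langberg, Sprintson and Bruck showed in 2006 that $h^3k^2$ such nodes always suffice in an acyclic network, and that on the order of $h^2k$ may be needed. We prove that the quadratic lower bound is not tight: there are networks in which every code, over every alphabet, has $\Omega(h^{2.249}k)$ encoding nodes. The proof rests on a graphical criterion that certifies, by three orderings of the nodes, that all merging nodes must encode. We also treat the related problem of routing two families of $m\le n$ disjoint paths with few mergings. The worst case lies between $m^{1.249}n/12$ and $3m^2n$. For any fixed number of receivers, the encoding complexity has the same growth exponent as the case $m=n$ of this problem. The exact exponent remains open.

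## 1. Introduction

When several receivers request the same data, a network can reach its capacity only if its nodes are allowed to compute. Computing costs more than copying, so it is natural to ask how many nodes must do it.

A *network* is a finite acyclic directed multigraph, whose edges we call *links*. In a *multicast network*, a source $s$ holds $h$ packets, each a letter from a finite alphabet with at least two letters, and $k$ other nodes are receivers. A *code* places one letter on each link. This letter is a function of the letters entering the tail of the link, or of the packets if the tail is $s$. The code is *valid* if every receiver can recover all packets. By the theorem of Ahlswede et al. (2000), a valid code exists over some alphabet if and only if each receiver is joined to $s$ by $h$ link-disjoint paths. The network is then called *feasible*.

A node is *forwarding* if each of its outgoing links copies one of its incoming links. Otherwise it is *encoding*.

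**Example 1 (Butterfly).** Let $h=k=2$, and take the links
$$s\to a,\quad s\to b,\quad a\to c,\quad b\to c,\quad c\to d,\quad a\to t,\quad d\to t,\quad b\to t',\quad d\to t'.$$
Receiver $t$ needs the link $b\to c$, and receiver $t'$ needs $a\to c$. Hence $c$ encodes in every valid code.

**Definition 1.** The *encoding complexity* $E(h,k)$ is the maximum, over feasible networks with $h$ packets and $k$ receivers, of the least number of encoding nodes in a valid code.

A closely related quantity concerns paths alone. Let a network have four distinct nodes $s_1,t_1,s_2,t_2$. Suppose it contains a system of $m$ link-disjoint paths from $s_1$ to $t_1$ and a system of $n$ link-disjoint paths from $s_2$ to $t_2$. A *merging* is a maximal common subpath, with at least one link, of a path from the first system and a path from the second.

**Definition 2.** The number $M(m,n)$ is the maximum, over such networks, of the least number of mergings attained by a choice of the two systems.

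Langberg, Sprintson and Bruck (2006) proved that $E(h,k)\le h^3k^2$ and $E(h,k)=\Omega(h^2k)$. The case $h=2$ was analyzed by Fragouli and Soljanin (2006). Han (2009) studied mergings and showed that $M(m,n)\le mn(m+n)/2$ and $M(2,2)=5$. Xu, Shang and Han (2017) computed further small values, refined the upper bounds, and proved
$$M(m,n)\ge 2mn-m-n+1,\qquad E(h,2)\ge (h-1)^2. \tag{1.1}$$
To our knowledge, all lower bounds so far are quadratic. This raises the following question.

**Problem 1.** Is $E(h,k)=O(h^2k)$? Is $M(m,n)=O(mn)$?

We answer both parts in the negative, by a polynomial factor and already for two receivers.

Our criterion resembles the half-trek criterion of Foygel, Draisma and Drton (2012) for linear structural equation models. That criterion certifies the solvability of a sparse equation system by disjoint path systems together with an ordering in which the unknowns can be found step by step. The ordering need not follow the directions of the edges. We consider one linear system that is solvable in three different orders, one for the source and one for each of two receivers. Orderings can be nested lexicographically, so a small system with a surplus of equations can be substituted into itself. The surplus then compounds.

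Section 2 introduces the graphs that describe these systems, and Section 3 states the results. Section 4 compares them with two quadratic bounds from related problems. Section 5 gives the small examples that drive the construction, and Section 6 contains the proofs. Section 7 describes what remains open.

## 2. Preliminaries on webs

A *scheme* is a finite directed multigraph whose arcs have colors $1,2,3$. We allow *legs*, which are arcs with only one end. An *outgoing* leg has only a tail, and an *incoming* leg has only a head.

The *boundary* of a scheme is the vector $(a_1,a_2,a_3\mid b_1,b_2,b_3)$, where $a_i$ and $b_i$ count its outgoing and incoming legs of color $i$. The *type* of a node is the analogous vector that counts the arcs leaving and entering it, legs included. We abbreviate
$$\Delta=(1,1,1\mid0,0,0),\qquad \nabla=(0,0,0\mid1,1,1),\qquad \Diamond=(1,1,0\mid1,1,0).$$
A *web* is a scheme in which every node is either *black*, of type $\Delta$, or *white*, of type $\nabla$.

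**Definition 3.** For a scheme $G$, let $G^i$ be obtained by reversing all arcs of color $i$. We call $G$ *solvable* if there are total orderings $\prec_1,\prec_2,\prec_3$ of its nodes such that $u\prec_i v$ for every arc $u\to v$ of $G^i$. Equivalently, $G^1,G^2,G^3$ are all acyclic.

Solvability is preserved when the colors are permuted or all arcs are reversed. A scheme whose underlying graph is a forest is solvable.

To explain the name, consider a web without incoming legs. Attach an unknown to each black node, and let each white node impose a linear equation with nonzero coefficients on its three neighbors. Suppose the unknowns with a leg of color $i$ are given. Proceeding along $\prec_i$, each equation then determines its neighbor of color $i$ from the other two. The correspondence between such triangular orderings and unique matchings is classical; see Golumbic, Hirst and Lewenstein (2001).

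**Example 2 (Butterfly, continued).** Join one white node to three black nodes, and let all remaining arcs be legs. This web is solvable and has boundary $2\Delta$. Reversing color 1 gives the butterfly, with the white node in the role of $c$.

Let $W$ be a solvable web and let $i\neq j$. The arcs of colors $i$ and $j$ form a subgraph in which every node has degree two. We call its components *$ij$-strands*. An $ij$-strand is traversed in one direction by $W^i$ and in the opposite direction by $W^j$. It is therefore a path from a leg to a leg, and
$$\text{the orderings $\prec_i$ and $\prec_j$ are opposite on every $ij$-strand.} \tag{2.1}$$

Let $T(n)$, $R(n)$ and $H(n)$ be the largest numbers of nodes in a solvable web with boundary $n\Delta$, $n\Diamond$ and $n(\Delta+\nabla)$, respectively. These numbers are finite by Lemma 3 below. The letters stand for triangle, rhombus and hexagon, the planar shapes that have these boundaries in the honeycomb picture of Knutson and Tao (1999). Our webs need not be planar.

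## 3. Main lower and upper bounds

Let $\gamma$ be the unique solution in $[2,\infty)$ of
$$(3^\gamma-5)(2^\gamma-3)=12. \tag{3.1}$$
The left-hand side is increasing on this interval, and evaluating it shows that $2.249<\gamma<2.25$.

**Theorem 1 (Superquadratic encoding complexity).** *For all $h\ge1$ and $k\ge2$,*
$$E(h,k)\ \ge\ \Big\lfloor \frac k2\Big\rfloor\,\frac{h^\gamma-6h}{12}.$$

**Theorem 2 (Mergings).** *For all $1\le m\le n$,*
$$\tfrac1{12}\,m^{\gamma-1}n\ \le\ M(m,n)\ \le\ 3m^2n.$$

These theorems answer Problem 1. The upper bound in Theorem 2 also improves on $mn(m+n)/2$ whenever $n>5m$. The next result shows that webs capture the true growth rate in both problems.

**Theorem 3 (Common exponent).** *The number*
$$\alpha=\sup_{n\ge2}\frac{\log T(n)}{\log n}$$
*lies in $[\gamma,3]$. As $h\to\infty$, we have $M(h,h)=h^{\alpha+o(1)}$ and, for all $k\geq 2$,*
$$\lfloor k/2\rfloor\,h^{\alpha-o(1)}\ \le\ E(h,k)\ \le\ 2k^2h^{\alpha}.$$

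The passage from webs to codes is as follows. Given a solvable web $W$ with boundary $h\Delta$, form a multicast network $N(W)$ from $W^1$. Let the legs of color 1 start at a source $s$. Let the legs of colors 2 and 3 end at receivers $t_2$ and $t_3$, respectively. In $N(W)$, a black node has one incoming and two outgoing links. A white node has two incoming links and one outgoing link.

**Proposition 1 (Three-ordering criterion).** *If $W$ is a solvable web with boundary $h\Delta$, then $N(W)$ is feasible for $h$ packets, and every white node encodes in every valid code.*

The ordering $\prec_1$ makes $N(W)$ acyclic. The orderings $\prec_2$ and $\prec_3$ prevent the two receivers from rerouting their paths.

## 4. Comparison with quadratic bounds

Two considerations suggest a positive answer to Problem 1, and our networks show the limits of both.

The first is parameter counting. A linear code on $N(W)$ is a linear structural equation system with two coefficients at each white node. One of the two can be absorbed by rescaling. The receivers see two $h\times h$ transfer matrices. If the coefficients were generically identifiable from these matrices up to rescaling, there could be at most $2h^2$ white nodes; compare Proposition 2 of Foygel, Draisma and Drton (2012). For large $h$ our networks exceed this count. Their parametrization is thus generically infinite-to-one, even up to rescaling, although no coefficient can be set to zero.

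The second is sparsification. He, Li and Wahlström (2021) proved that an acyclic digraph with $\ell$ terminals can be replaced by a digraph on $O(\ell^2)$ nodes with the same minimum vertex cuts between sets of terminals. Their construction introduces new arcs. Give each leg of $W^1$ its own terminal, so that $\ell=3h$. Every other node has in-degree or out-degree one, so arc-disjoint paths between terminals are node-disjoint. By Lemma 1 below, deleting any arc lowers a minimum cut. A sparsifier that must be a subgraph can therefore need $\Omega(\ell^\gamma)$ nodes of degree three.

## 5. Examples

The construction uses three small schemes. In the first, colors are read modulo 3.

**Example 3 (Hexagon).** Take a black node $b$, a white node $w$ and three further nodes $x_1,x_2,x_3$. For each $i$, add

- an arc $b\to x_i$ of color $i$, and an outgoing leg of color $i$ at $x_i$;
- an arc $x_i\to w$ of color $i+1$, and an incoming leg of color $i+1$ at $x_i$.

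Each $x_i$ has type $\Diamond$, up to a permutation of colors. The boundary is $\Delta+\nabla$. After color $j$ is reversed, the six arcs that are not legs are
$$x_j\to b,\quad x_j\to w,\quad b\to x_{j+1},\quad x_{j+1}\to w,\quad b\to x_{j+2},\quad w\to x_{j+2}.$$
They all respect the ordering
$$x_j\prec_j b\prec_j x_{j+1}\prec_j w\prec_j x_{j+2}.$$
Hence the scheme is solvable.

**Example 4 (Triangle).** Take a node $y$ of type $\Delta+\nabla$ and three black nodes. For each $i$, the arc of color $i$ at the $i$th black node enters $y$. All other arcs are legs. The scheme is a tree, hence solvable, and its boundary is $3\Delta$.

**Example 5 (Rhombus).** Take a node $y$ of type $\Delta+\nabla$, a black node $b$ and a white node $w$. Add arcs $b\to y$ and $y\to w$ of color 3, and let all other arcs be legs. This scheme is also a tree, and its boundary is $2\Diamond$.

A black and a white node joined by an arc of color 3 form a web with boundary $\Diamond$. Inserting such a pair for each $x_i$ in Example 3 gives a hexagon with eight nodes, two more than the planar hexagon has. Examples 4 and 5 then give $T(3)\ge11$ and $R(2)\ge10$.

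These values correspond to the known bounds $E(3,2)\ge4$ and $M(2,2)\ge5$ in (1.1), so the small gain itself is not new. What is new is that it can be iterated. Substituting the 11-node web into itself already gives $T(3^j)\ge11^j$, with exponent $\log_311>2.18$. Treating rhombi as a second building block raises the exponent to $\gamma$.

## 6. Proofs

### 6.1. Lower bounds

*Proof of Proposition 1.* For $j=2,3$, the $1j$-strands are $h$ link-disjoint paths from $s$ to $t_j$. Thus $N(W)$ is feasible.

Suppose a white node forwards in some valid code. Its only outgoing link copies one of its two incoming links. The other incoming link, of color $j\in\{2,3\}$, can be deleted without affecting validity. The remaining network is feasible, so it contains $h$ link-disjoint paths from $s$ to $t_j$. These paths use all legs of colors $1$ and $j$ and no other legs, yet they miss an arc of color $j$. This contradicts Lemma 1 below. ∎

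**Lemma 1.** *Let $W$ be a solvable web and $i\ne j$. Consider a family of arc-disjoint directed paths in $W^i$, each running from a leg to a leg. If the legs used are exactly those of colors $i$ and $j$, then the arcs used are exactly those of colors $i$ and $j$.*

*Proof.* Let $F$ be the set of arcs of colors $i$ and $j$, and let $F'$ be the arc set of the family. In $W^i$, each of these sets has equal in- and out-degree at every node, and both contain the same legs. Hence the arcs of $F'\setminus F$, together with the reversed arcs of $F\setminus F'$, form a digraph without legs in which every node has equal in- and out-degree.

Now $W^j$ arises from $W^i$ by reversing precisely the arcs of $F$. So this digraph is a subgraph of $W^j$. Since $W^j$ is acyclic, the digraph has no arcs, and $F=F'$. ∎

*Proof of Theorem 1.* Apply Lemma 2 below to Examples 3, 4 and 5. This gives
$$H(n)\ge2T(n)+3R(n),\qquad T(3n)\ge H(n)+3T(n),\qquad R(2n)\ge H(n)+2T(n),$$
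and therefore
$$T(3n)\ge5T(n)+3R(n),\qquad R(2n)\ge4T(n)+3R(n). \tag{6.1}$$
Adding an isolated black node, or an isolated two-node web with boundary $\Diamond$, shows that $T$ and $R$ are increasing. It also shows that $T(1)\ge1$, $T(2)\ge2$ and $R(1)\ge2$.

Put $\rho=4/(2^\gamma-3)$. Then $\rho>2$, and by (3.1),
$$5+3\rho=3^\gamma,\qquad 4+3\rho=\rho\,2^\gamma. \tag{6.2}$$
We claim that for all $n\ge1$,
$$T(n)\ge\tfrac16(n+1)^\gamma,\qquad R(n)\ge\tfrac\rho6(n+1)^\gamma. \tag{6.3}$$
The claim holds for $T(1)$, $T(2)$ and $R(1)$, because $2^\gamma<6$, $3^\gamma<12$ and $\rho2^\gamma=3^\gamma-1$.

For $n\ge3$, let $q=\lfloor n/3\rfloor$. Monotonicity, (6.1), (6.2) and induction yield
$$T(n)\ge T(3q)\ge\tfrac16(5+3\rho)(q+1)^\gamma=\tfrac16(3q+3)^\gamma\ge\tfrac16(n+1)^\gamma.$$
For $n\ge2$, let $q=\lfloor n/2\rfloor$. In the same way,
$$R(n)\ge R(2q)\ge\tfrac16(4+3\rho)(q+1)^\gamma=\tfrac\rho6(2q+2)^\gamma\ge\tfrac\rho6(n+1)^\gamma.$$
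This proves (6.3).

Let $W$ be a solvable web with boundary $h\Delta$ and $T(h)$ nodes. Counting arcs of color 1 shows that it has $h$ more black nodes than white nodes. It thus has $(T(h)-h)/2$ white nodes.

Take $\lfloor k/2\rfloor$ copies of $N(W)$ that share only their source. If $k$ is odd, join one more receiver to the source by $h$ parallel links. A valid code for this network restricts to a valid code on each copy. By Proposition 1,
$$E(h,k)\ge\lfloor k/2\rfloor\,\frac{T(h)-h}{2}. \tag{6.4}$$
The theorem follows from (6.3). ∎

**Lemma 2 (Substitution).** *Let $G$ be a solvable scheme and let $n\ge1$. For each node $v$ of $G$, let $W_v$ be a solvable web whose boundary is $n$ times the type of $v$. Then there is a solvable web with $\sum_v|W_v|$ nodes whose boundary is $n$ times that of $G$. Here $|W_v|$ denotes the number of nodes of $W_v$.*

*Proof.* Start with the disjoint union of the webs $W_v$. For each arc $u\to v$ of $G$, of color $i$, fuse $n$ outgoing legs of color $i$ in $W_u$ with $n$ incoming legs of color $i$ in $W_v$. The assumption on the boundaries allows us to do this using each leg at most once. The result is a web, and its remaining legs number $n$ for each leg of $G$, with the same color and direction.

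For each $i$, order the nodes of this web lexicographically. Nodes in different webs $W_u,W_v$ are compared by comparing $u$ and $v$ under the ordering $\prec_i$ of $G$. Nodes in the same web are compared under that web's ordering $\prec_i$. After color $i$ is reversed, a fused arc points upward because $G$ is solvable. Every other arc with two ends points upward because the web containing it is solvable. ∎

*Proof of the lower bound in Theorem 2.* Let $q=\lfloor n/m\rfloor$. Join $q$ nodes of type $\Diamond$ into a directed path by arcs of color 1. By Lemma 2, there is a solvable web $W$ with $qR(m)$ nodes and boundary $(m,qm,0\mid m,qm,0)$. Half of its nodes are white, since the arcs of color 3 form a perfect matching.

In $W^3$, attach the incoming and outgoing legs of color $i$ to $s_i$ and $t_i$, for $i=1,2$. Add $n-qm$ direct links from $s_2$ to $t_2$. The $13$-strands and the $23$-strands, together with the direct links, form two path systems of the required sizes.

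By Lemma 1, any first system uses exactly the arcs of colors 1 and 3, and any second system uses in $W^3$ exactly those of colors 2 and 3. Hence a merging begins at every white node, and
$$M(m,n)\ge \lfloor n/m\rfloor\,R(m)/2. \tag{6.5}$$
Finally, $\lfloor n/m\rfloor\ge n/(2m)$, and $R(m)\ge m^\gamma/3$ by (6.3). ∎

### 6.2. Upper bounds

*Proof of the upper bound in Theorem 2.* By Lemma 4 below, $M(m,n)$ is at most half the number of nodes in a solvable web with boundary $(m',n',0\mid m',n',0)$, for some $m'\le m$ and $n'\le n$. Every strand has two legs. So this web has $m'$ strands with colors $1,3$, it has $n'$ strands with colors $2,3$, and it has $m'+n'$ strands with colors $1,2$. Lemma 3, applied with the colors permuted, gives
$$M(m,n)\le\tfrac12\,m(m+1)(m+2n)\le3m^2n. \qquad ∎$$

The first bound in the next lemma is essentially the counting argument behind the cubic bounds of Langberg, Sprintson and Bruck (2006) and Han (2009).

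**Lemma 3.** *Suppose a solvable web has $p$ strands with colors $1,2$, $q$ strands with colors $2,3$, and $r$ strands with colors $1,3$. Then it has at most $pqr$ nodes, and also at most $p(p+1)(q+r)$ nodes.*

*Proof.* Each node lies on one strand of each kind. If two distinct nodes shared all three strands, then by (2.1) the three orderings would be pairwise opposite on them, which is impossible. This gives the first bound.

For the second, fix a $12$-strand $Z$. List its nodes as $z_1\prec_1z_2\prec_1\cdots$, so that $z_1\succ_2z_2\succ_2\cdots$. We claim that for each index $g$, at most $p$ of the $23$-strands contain nodes $z_a$ and $z_b$ with $a\le g<b$.

Let $P$ be such a strand. It is a directed path in $W^2$, and it visits $z_b$ before $z_a$ because $z_b\prec_2z_a$. Thus some arc of $P$, as directed in $W^2$, enters the set $U=\{v:v\preceq_1z_g\}$ from outside. Arcs of color 3 have the same direction in $W^1$ and $W^2$, so they point upward in $\prec_1$. The entering arc therefore has color 2 and lies on a $12$-strand.

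Each $12$-strand is monotone in $\prec_1$, so it has at most one arc between $U$ and its complement. There are thus at most $p$ possible entering arcs, and each lies on only one $23$-strand. This proves the claim. Exchanging colors 1 and 2 proves the same claim for $13$-strands.

To each $23$- or $13$-strand that meets $Z$, assign the smallest interval of indices containing its nodes on $Z$. An index $g$ lies in at most $p+1$ intervals of each kind. Indeed, apart from the strand through $z_g$, any strand whose interval contains $g$ is counted by the claim.

By the first paragraph, different nodes of $Z$ determine different pairs consisting of a $23$-strand and a $13$-strand. The two intervals of such a pair intersect, so one contains the left endpoint of the other. There are at most $q+r$ intervals, and hence at most $(p+1)(q+r)$ such pairs. Summing over the $p$ choices of $Z$ completes the proof. ∎

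The following lemma restates in terms of webs the rerouting argument used in the same two papers.

**Lemma 4.** *Suppose two systems of $m$ and $n$ paths in a network have the least possible number $\mu$ of mergings. Then there is a solvable web with $2\mu$ nodes and boundary $(m',n',0\mid m',n',0)$, where $m'\le m$ and $n'\le n$.*

*Proof.* Set aside the paths that contain no merging. We define the web $W$ by describing $W^3$. Each merging becomes an arc of color 3 from a new white node to a new black node. The portions of the paths in the first system that lie before, between and after their mergings become arcs of color 1. Such a portion may contain no link. The corresponding portions of the second system become arcs of color 2. Initial and final portions are legs.

Different arcs represent disjoint sets of links, and directed paths in $W^3$ represent directed walks in the network. A directed cycle in $W^3$ would contain an arc of color 3, and so would represent a nonempty closed walk. Hence $W^3$ is acyclic.

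Suppose $W^1$ has a directed cycle $C$. The only arc leaving a white node in $W^1$ has color 1, so $C$ contains an arc of that color. Let $F$ be the set of arcs of colors 1 and 3. Since $W^1$ arises from $W^3$ by reversing $F$, the symmetric difference of $F$ and $C$ has equal in- and out-degree at every node of $W^3$. It also has the same legs as $F$. It therefore splits into arc-disjoint paths. Together with the paths of the first system that were set aside, these give a new first system in the network.

Trace a common link of a new path and a path of the second system backward in $W^3$. The two paths stay together until they reach a white node that the new path enters by its arc of color 1. Thus every merging of the new pair of systems begins at such a white node, and different mergings begin at different nodes. At least one white node has lost its arc of color 1, so there are fewer than $\mu$ mergings. This contradiction shows that $W^1$ is acyclic. The same argument applies to $W^2$. ∎

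### 6.3. The common exponent

*Proof of Theorem 3.* Lemma 2, applied with $G$ a web, gives $T(mn)\ge T(m)T(n)$. Since $T$ is increasing, for every $n_0\ge2$ we have
$$T(n)\ge T(n_0)^{\lfloor\log n/\log n_0\rfloor}.$$
It follows that $T(n)=n^{\alpha-o(1)}$, while $T(n)\le n^\alpha$ by definition. A web with boundary $n\Delta$ has $n$ strands of each kind, so $\alpha\le3$ by Lemma 3. By (6.3), $\alpha\ge\gamma$.

The lower bound for $E(h,k)$ now follows from (6.4). Substitution into the two-node web with boundary $\Diamond$ gives $R(h)\ge2T(h)$. Thus (6.5) yields $M(h,h)\ge T(h)$.

For the upper bound on $M(h,h)$, take the web from Lemma 4. Attach a new black node as the tail of each incoming leg, and let the other two arcs at that node be legs. Pendant nodes create no cycles, so the result is solvable. Its boundary is $(m'+n')\Delta$, with $m'+n'\le2h$. Hence
$$M(h,h)\le T(2h)/2\le4h^\alpha. \tag{6.6}$$

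It remains to bound $E(h,k)$ from above. We use the reduction to pairs of receivers due to Langberg, Sprintson and Bruck (2006).

Call a pair of consecutive links a *transition*. In a feasible network, choose an inclusion-minimal set of *allowed* transitions such that each receiver has $h$ link-disjoint paths from $s$ using only allowed transitions. Call a link *mixing* if at least two allowed transitions lead into it.

Assign indeterminate coefficients to the allowed transitions and to the linear combinations of packets sent by $s$. For each receiver, consider the $h\times h$ transfer matrix to the last links of one of its path systems. Its determinant is a nonzero polynomial, as routing along these paths shows. Over a large finite field, some choice of nonzero coefficients makes all these determinants nonzero, as in Koetter and Médard (2003).

By rescaling the links in topological order, we can make every link with exactly one allowed incoming transition copy its predecessor. Links with none, other than those leaving $s$, can be ignored. So, apart from the source, only tails of mixing links need to encode.

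By minimality, each allowed transition is indispensable for some receiver. One system of link-disjoint paths uses at most one transition into a given link. Each mixing link $f$ can therefore be charged to two distinct receivers $t,t'$ that must enter $f$ by different transitions.

Fix such a pair of receivers and form an auxiliary network:

- replace every link $f$ by a separate link $f^-\to f^+$;
- replace every allowed transition $(e,f)$ by a link $e^+\to f^-$;
- join two new sources $s_1,s_2$ to $f^-$ for every link $f$ leaving $s$;
- join $f^+$ to a new sink $t_1$ if $f$ enters $t$, and to a new sink $t_2$ if $f$ enters $t'$.

This network is acyclic. Its systems of $h$ link-disjoint paths from $s_1$ to $t_1$, and from $s_2$ to $t_2$, correspond to the allowed systems for $t$ and $t'$. For every choice of the two systems, a merging begins at each link charged to the pair. So at most $M(h,h)$ links are charged to it. By (6.6),
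$$E(h,k)\le1+\binom k2M(h,h)\le2k^2h^\alpha. \qquad ∎$$

## 7. Conclusion

We have shown that the number of encoding nodes required in an acyclic multicast network can grow faster than the square of the rate. The same holds for the number of unavoidable mergings between two path systems. Both lower bounds come from linear systems that can be solved step by step in three orders, a property that survives substitution.

We have not closed the gap left by Langberg, Sprintson and Bruck (2006). We know only that $2.249<\alpha\le3$, and we have no reason to think that $\gamma$ is optimal. By Theorem 3, any single solvable web with boundary $n\Delta$, $n\ge 2$, and more than $n^\gamma$ nodes would improve the lower bound. Conversely, if $\alpha>\gamma$, then such a web exists. It would be particularly interesting to decide whether $\alpha<3$.
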